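\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf An elementary proof of the Bai--Chen formula for two-face hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Hypermaps with one face and a prescribed edge-type are counted according to genus by a formula of Stanley.
Bai and Chen found an analogous formula for face-type $[2,n-2]$, valid when all hyperedges have size at least three, through a long computation with group characters.
In this paper, we give a short proof which uses only the cycle notation of permutations and the product rule for derivatives.
Deleting one edge of the small face reduces the problem to the one-face case, and the latter is settled here by a brief induction.
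The same argument yields a formula for every edge-type.

\vskip 10pt

\noindent{\bf Keywords:} Hypermap, Permutation product, Genus distribution, Edge deletion, Cut-and-join

\noindent{\small Mathematics Subject Classifications 2020: 05A15, 05A05, 05C30}

\section{Introduction}

A hypermap, possibly disconnected, is described by two permutations of a finite set together with their product.
The cycles of these three permutations are its faces, hyperedges and vertices.
It can be drawn as a bipartite map on an orientable surface, see~\cite{lan-zvon}.
Once the cycle-types of the faces and of the hyperedges are fixed, the Euler characteristic is determined by the number of vertices.
Counting hypermaps by genus thus amounts to counting cycles in a product of two permutations.

We write $\kappa(\pi)$ for the number of cycles of a permutation $\pi$, and compose permutations from right to left.
For a partition $\beta=(\beta_1,\ldots,\beta_d)\vdash n$, the set of permutations of $\{1,\ldots,n\}$ with cycle-type $\beta$ is denoted by $\mathcal{C}_\beta$.
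A permutation with a single cycle is called a long cycle.

The one-face case, in which one factor is a long cycle, is well understood.
Particular edge-types were treated by Walsh and Lehman~\cite{walsh}, Harer and Zagier~\cite{harer-zagier} and Zagier~\cite{zag}, and arbitrary ones by Jackson~\cite{jackson}, Stanley~\cite{stanley} and Chen~\cite{chen}.
Turning to two faces, Bai and Chen~\cite{bai-chen} considered the polynomial
$$
P_{[2,n-2],\beta}(x)=\frac{n(n-1)}{|\mathcal{C}_\beta|}\sum_{\omega\in\mathcal{C}_\beta}x^{\kappa(\alpha\omega)},
$$
where $\alpha$ is any fixed permutation of cycle-type $[2,n-2]$.
Their main theorem states that, if all parts of $\beta$ are at least three, then
\begin{align}\label{eq:main}
P_{[2,n-2],\beta}(x)=[y^n]\,xy^2(1+y)^{x-2}(2x+xy+y)\prod_{i=1}^d\big\{(1+y)^{\beta_i}-1\big\}.
\end{align}
From it they deduced that the zeros are purely imaginary and that the genus distribution is log-concave.
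Their proof evaluates irreducible characters on four hooks and two families of non-hook shapes by the Murnaghan--Nakayama rule, and then combines six separately computed sums.
They later carried the character method over to face-types $[p,n-p]$ in~\cite{bai-chen2}.
We know of no proof of eq.~\eqref{eq:main} other than these character computations.

Our purpose is to prove eq.~\eqref{eq:main} directly.
It was suggested in~\cite{bai-chen} that face-type $[1,n-1]$ should be reducible to one face.
We show that face-type $[2,n-2]$ is reducible to one face too, by the bijection
$$
(a\;\,b)(e\;\,z_1\,\cdots\,z_{n-3})\longmapsto (e\;\,b\;\,z_1\,\cdots\,z_{n-3}).
$$
Stanley's one-face formula and one differentiation then give the result.
We prove Stanley's formula as well, so no outside result is needed.
Face-types $[p,n-p]$ with $p>2$ are not treated here.

The operations that we use are classical.
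Deleting an edge of a map goes back to Tutte~\cite{tutte} and to Walsh and Lehman~\cite{walsh}.
For ordinary maps with no condition on the vertex degrees, two faces have been related to one face by Pastor and Rodionova~\cite{pastor-rodionova}, Pastor~\cite{pastor} and Han and Reidys~\cite{han-reidys}.
Our induction for one face is a cut-and-join analysis in the sense of Goulden and Jackson~\cite{goulden-jackson}, and related inductions for products of cycles appear in F\'eray and Rattan~\cite{feray-rattan}.

The rest of the paper has two sections.
Section~\ref{sec2} contains two simple lemmas and the one-face formula.
In Section~\ref{sec3}, we prove eq.~\eqref{eq:main} and then remove the restriction on $\beta$.

\section{Preliminaries}\label{sec2}

For a permutation $\pi$ of a finite set $X$ and $a\in X$, let $\pi\setminus a$ be the permutation of $X\setminus\{a\}$ obtained by erasing $a$ from the cycle notation of $\pi$.
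As usual, $\delta_{a,b}$ is $1$ if $a=b$, and $0$ otherwise.

\begin{lemma}\label{lem:erase}
If $\sigma(a)=a$, then
$$
\kappa(\pi\sigma)=\kappa(\sigma\pi)=\kappa\big((\sigma\setminus a)(\pi\setminus a)\big)+\delta_{a,\pi(a)}.
$$
\end{lemma}

\begin{proof}
The permutations $\pi\sigma$ and $\sigma\pi$ are conjugate.
Both $(\sigma\pi)\setminus a$ and $(\sigma\setminus a)(\pi\setminus a)$ send $z$ to $\sigma\pi(z)$ if $\pi(z)\neq a$, and to $\sigma\pi(a)$ if $\pi(z)=a$, so they are equal.
Erasing $a$ destroys a cycle of $\sigma\pi$ exactly when $\sigma\pi$ fixes $a$, that is, when $\pi(a)=a$.
\end{proof}

Throughout, $t=1+y$, powers of $t$ are expanded as power series in $y$, and a prime means $d/dy$.
If $\omega$ is a permutation of an $n$-element set with cycle lengths $\beta_1,\ldots,\beta_d$, we put
$$
F_\omega=\prod_{i=1}^d(t^{\beta_i}-1).
$$
The next lemma records the effect of changing the length of the cycle through a point by $s$, summed over all points.

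\begin{lemma}\label{lem:shift}
For every integer $s$, we have
$$
\sum_{i=1}^d\beta_i\,(t^{\beta_i+s}-1)\prod_{j\neq i}(t^{\beta_j}-1)=(t^{s+1}-t)F_\omega'+nF_\omega .
$$
\end{lemma}

\begin{proof}
Use $m(t^{m+s}-1)=(t^{s+1}-t)(t^m-1)'+m(t^m-1)$ and the product rule.
\end{proof}

For a permutation $\omega$ of a set $X$ of size $n\geq1$, define the one-face polynomial
$$
S(\omega)=\frac{1}{(n-1)!}\sum_{\gamma}x^{\kappa(\gamma\omega)},
$$
where $\gamma$ runs over the long cycles on $X$.
The following is a restatement of~\cite[Theorem~3.1]{stanley}, which was proved there with characters.

\begin{theorem}[Stanley~\cite{stanley}]\label{thm:one}
We have $S(\omega)=[y^{n+1}]\,t^xF_\omega$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$, both sides equal $x$.
Let $n\geq2$, fix a point $a$, let $\ell$ be the length of its cycle in $\omega$, and write $F_\omega=(t^\ell-1)R$.
Every long cycle on $X$ is uniquely a product $c\cdot(a\;b)$, where $b\neq a$ and $c$ fixes $a$ and is a long cycle on the other points.
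Put $\omega_b=\big((a\;b)\cdot\omega\big)\setminus a$.
Lemma~\ref{lem:erase} and the induction hypothesis give
$$
(n-1)S(\omega)=[y^n]\,t^xT,\qquad\text{where}\quad T=\sum_{b\neq a}x^{\delta_{b,\omega(a)}}F_{\omega_b}.
$$
There are two kinds of points $b$.
\begin{itemize}
\item[(i)] If $b$ lies in another cycle, of length $m$, then the two cycles are joined in $\omega_b$ into one of length $m+\ell-1$.
By Lemma~\ref{lem:shift}, applied to $R$ with $s=\ell-1$, these points contribute $(t^\ell-t)R'+(n-\ell)R$ to $T$.
\item[(ii)] If $b=\omega^k(a)$ with $1\leq k<\ell$, then the cycle of $a$ is cut into cycles of lengths $k-1$ and $\ell-k$, the first being absent for $k=1$.
These points contribute $R$ times
$$
x(t^{\ell-1}-1)+\sum_{k=1}^{\ell}(t^{k-1}-1)(t^{\ell-k}-1)
=x(t^{\ell-1}-1)+\ell(t^{\ell-1}+1)-\frac{2(t^\ell-1)}{y}.
$$
(The terms $k=1$ and $k=\ell$ of the sum are zero, and so is the whole expression if $\ell=1$.)
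\end{itemize}
With $g=(t^\ell-t)R=F_\omega-yR$, the two contributions add up to
$$
T=g'+\frac{xg}{t}+(n+1)R-\frac{2F_\omega}{y}.
$$
Since $[y^n]\,t^x(g'+xg/t)=[y^n]\,(t^xg)'=(n+1)[y^{n+1}]\,t^xg$, we obtain
$$
(n-1)S(\omega)=[y^{n+1}]\,t^x\big\{(n+1)(g+yR)-2F_\omega\big\}=(n-1)[y^{n+1}]\,t^xF_\omega .
$$
This completes the induction.
\end{proof}

\section{Hypermaps of face-type $[2,n-2]$}\label{sec3}

Let $n\geq 3$.
Since $\kappa(\alpha\omega)$ is unchanged when $\alpha$ and $\omega$ are conjugated simultaneously, we may fix $\omega\in\mathcal{C}_\beta$ and average over $\alpha$ instead.
For a point $a$, let $\mathcal{A}_a$ be the set of the $(n-1)(n-3)!$ permutations $\alpha=(a\;b)\,c$, where $b\neq a$ and $c$ is a long cycle on the remaining $n-2$ points.
All permutations of cycle-type $[2,n-2]$ belong to the same number of sets $\mathcal{A}_a$. Hence
\begin{align}\label{eq:Pa}
P_{[2,n-2],\beta}(x)=\sum_{a=1}^nP_a,\qquad\text{where}\quad
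P_a=\frac{1}{(n-3)!}\sum_{\alpha\in\mathcal{A}_a}x^{\kappa(\alpha\omega)}.
\end{align}

\subsection{$\min(\beta)\geq3$}

The reduction to one face is as follows.

\begin{proposition}\label{prop:delete}
Let $e=\omega(a)$. If the cycle of $\omega$ containing $a$ has length at least three, then
$$
P_a=(n-2)\,S(\omega\setminus a)+x\,S(\omega\setminus a\setminus e).
$$
If it has length two, the same holds with the factor $x$ replaced by $x^2$.
\end{proposition}

\begin{proof}
We have $\omega=(a\;e)\cdot\omega_0$, where $\omega_0$ fixes $a$ and agrees with $\omega\setminus a$ elsewhere.
For $\alpha=(a\;b)\,c$, put $\tilde\alpha=\big(\alpha\cdot(a\;e)\big)\setminus a$.
By Lemma~\ref{lem:erase} with $\sigma=\omega_0$,
$$
\kappa(\alpha\omega)=\kappa\big(\tilde\alpha\cdot(\omega\setminus a)\big)+\delta_{b,e}.
$$

If $b\neq e$, write $\alpha=(a\;b)(e\;z_1\cdots z_{n-3})$.
Then $\alpha\cdot(a\;e)=(e\;b\;a\;z_1\cdots z_{n-3})$, so $\tilde\alpha=(e\;b\;z_1\cdots z_{n-3})$.
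Each long cycle on the points other than $a$ arises exactly once in this way.
These $\alpha$ therefore contribute $(n-2)!\,S(\omega\setminus a)$ to the sum defining $P_a$.

If $b=e$, then $\tilde\alpha$ fixes $e$ and $\tilde\alpha\setminus e=c$.
By Lemma~\ref{lem:erase} again, $\kappa(\alpha\omega)=\kappa\big(c\cdot(\omega\setminus a\setminus e)\big)+1$, with a further $1$ added if $\omega\setminus a$ fixes $e$, that is, if the cycle of $a$ has length two.
These $\alpha$ contribute $(n-3)!\,S(\omega\setminus a\setminus e)$ times $x$ or $x^2$, respectively.
\end{proof}

In the language of bipartite maps, $a$ is an edge on the boundary of the small face, and we delete it.
Either this merges the two faces, or $a$ has the small face on both sides and ends in a leaf, which accounts for the factor $x$.

We can now prove the main theorem of~\cite{bai-chen}.

\begin{theorem}[Bai and Chen~\cite{bai-chen}]\label{thm:main}
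If $\beta=(\beta_1,\ldots,\beta_d)\vdash n$ has all parts at least three, then
$$
P_{[2,n-2],\beta}(x)=[y^n]\,xy^2(1+y)^{x-2}(2x+xy+y)\prod_{i=1}^d\big\{(1+y)^{\beta_i}-1\big\}.
$$
\end{theorem}

\begin{proof}
Write $F=F_\omega$.
The two permutations in Proposition~\ref{prop:delete} arise from $\omega$ by shortening the cycle of $a$ by one and by two.
We apply Theorem~\ref{thm:one} to them and sum over $a$, using Lemma~\ref{lem:shift} with $s=-1$ and $s=-2$.
This shows that $P_{[2,n-2],\beta}(x)$ equals
\begin{align}\label{eq:sum}
(n-2)\,[y^n]\,t^x(nF-yF')+x\,[y^{n-1}]\,\big\{nt^xF-(t^x+t^{x-1})\,yF'\big\}.
\end{align}
Let $G_m(x)=[y^m]\,t^xF$.
Taking the coefficient of $y^m$ in $y(t^xF)'=t^xyF'+xyt^{x-1}F$ gives
\begin{align}\label{eq:parts}
[y^m]\,t^xyF'=mG_m(x)-xG_{m-1}(x-1).
\end{align}
So the first term of~\eqref{eq:sum} is $x(n-2)G_{n-1}(x-1)$, and the second is
$$
x\big\{G_{n-1}(x)-(n-1)G_{n-1}(x-1)+xG_{n-2}(x-1)+(x-1)G_{n-2}(x-2)\big\}.
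$$
As $t^x-t^{x-1}=yt^{x-1}$, we have $G_{n-1}(x)-G_{n-1}(x-1)=G_{n-2}(x-1)$.
The two terms thus add up to
$$
x(x+1)G_{n-2}(x-1)+x(x-1)G_{n-2}(x-2)=[y^{n-2}]\,x\,t^{x-2}\big\{(x+1)t+x-1\big\}F .
$$
Since $(x+1)t+x-1=2x+xy+y$, the theorem is proved.
\end{proof}

For example, let $\beta=[3^2]$.
By Theorem~\ref{thm:one}, the cycle-types $(3,2)$ and $(3,1)$ have one-face polynomials $(x^4+3x^2)/4$ and $(x^3+x)/2$.
Proposition~\ref{prop:delete} then gives
$$
P_{[2,4],[3^2]}(x)=6\Big\{4\cdot\frac{x^4+3x^2}{4}+x\cdot\frac{x^3+x}{2}\Big\}=9x^4+21x^2,
$$
which is the value listed in~\cite{bai-chen}.

\subsection{Arbitrary $\beta$}

Among the partitions with a part less than three, formulas for $[2,n-2]$ and $[1,n-1]$ are stated in~\cite{bai-chen}.
The argument above handles all such partitions at once.

\begin{theorem}\label{thm:all}
Let $\beta\vdash n\geq3$ have $m_1$ parts equal to $1$ and $m_2$ parts equal to $2$, and let $F=\prod_i(t^{\beta_i}-1)$. Then
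\begin{align*}
P_{[2,n-2],\beta}(x)=[y^n]\,xt^xF\,\bigg\{\frac{y^2(2x+xy+y)}{t^2}+\frac{2m_1y}{t}+\frac{m_1(m_1-1)}{y}+\frac{2m_2x}{2+y}\bigg\}.
\end{align*}
\end{theorem}

\begin{proof}
For a point $a$ in a cycle of $\omega$ of length $\ell$, let $R=F/(t^\ell-1)$ and
$$
Q_a=(n-2)[y^n]\,t^x(t^{\ell-1}-1)R+x[y^{n-1}]\,t^x(t^{\ell-2}-1)R .
$$
By Lemma~\ref{lem:shift}, $\sum_aQ_a$ is the expression~\eqref{eq:sum}.
Our evaluation of that expression made no use of the sizes of the parts, and it gives the first of the four terms.
By eq.~\eqref{eq:Pa}, it remains to add the differences $P_a-Q_a$, which vanish for $\ell\geq3$.

For each of the $2m_2$ points with $\ell=2$, Proposition~\ref{prop:delete} and Theorem~\ref{thm:one} give
$$
P_a-Q_a=x^2[y^{n-1}]\,t^xR=x^2[y^n]\,\frac{t^xF}{2+y}.
$$

For each of the $m_1$ points with $\ell=1$, we have $R=F/y$ and $Q_a=-x[y^{n-1}]\,t^{x-1}F$.
Erasing first $a$ and then $b$ by Lemma~\ref{lem:erase} yields
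$$
P_a=\sum_{b\neq a}x^{\delta_{b,\omega(b)}}S(\omega\setminus a\setminus b).
$$
By Theorem~\ref{thm:one}, the $m_1-1$ fixed points $b$ contribute $(m_1-1)x[y^{n+1}]\,t^xF$.
For the other points $b$, we also use Lemma~\ref{lem:shift} with $s=-1$, in which parts equal to $1$ give zero terms, and eq.~\eqref{eq:parts} with $R$ in place of $F$.
These points contribute
$$
[y^{n-1}]\,t^x\big\{(n-1)R-yR'\big\}=x[y^{n-2}]\,t^{x-1}R=x[y^{n-1}]\,t^{x-1}F .
$$
Hence $P_a-Q_a=2x[y^{n-1}]\,t^{x-1}F+(m_1-1)x[y^{n+1}]\,t^xF$.
Summing over $a$ gives the remaining three terms.
\end{proof}

For instance, for $\beta=[2,3]$, the first term gives $12x^3+6x$ and the last gives $x^5+x^3$.
Their sum is the polynomial $P_{[2,3],[2,3]}(x)=x^5+13x^3+6x$ found in~\cite{bai-chen}.

\begin{thebibliography}{99}

\bibitem{bai-chen} Z.-W. Bai and R. X. F. Chen, Explicit formulas for a family of hypermaps beyond the one-face case, arXiv:2309.11618.

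\bibitem{bai-chen2} Z.-W. Bai and R. X. F. Chen, Genus distribution polynomials for bicellular bicolored maps all with real zeros, arXiv:2410.07248.

\bibitem{chen} R. X. F. Chen, The Harer--Zagier and Jackson formulas and new results for one-face bipartite maps, arXiv:2302.03695.

\bibitem{feray-rattan} V. F\'eray and A. Rattan, On products of long cycles: short cycle dependence and separation probabilities, arXiv:1211.6630.

\bibitem{goulden-jackson} I. P. Goulden and D. M. Jackson, Transitive factorisations into transpositions and holomorphic mappings on the sphere, Proc. Amer. Math. Soc. 125 (1997), 51--60.

\bibitem{han-reidys} H. S. W. Han and C. M. Reidys, A bijection between unicellular and bicellular maps, arXiv:1301.7177.

\bibitem{harer-zagier} J. Harer and D. Zagier, The Euler characteristic of the moduli space of curves, Invent. Math. 85 (1986), 457--485.

\bibitem{jackson} D. M. Jackson, Counting cycles in permutations by group characters, with an application to a topological problem, Trans. Amer. Math. Soc. 299 (1987), 785--801.

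\bibitem{lan-zvon} S. K. Lando and A. K. Zvonkin, Graphs on Surfaces and Their Applications, Springer, Berlin, 2004.

\bibitem{pastor} A. V. Pastor, On gluing a surface of genus $g$ from two and three polygons, arXiv:1407.5231.

\bibitem{pastor-rodionova} A. V. Pastor and O. P. Rodionova, Some formulas for the number of gluings, arXiv:1306.2221.

\bibitem{stanley} R. P. Stanley, Two enumerative results on cycles of permutations, European J. Combin. 32 (2011), 937--943.

\bibitem{tutte} W. T. Tutte, On the enumeration of planar maps, Bull. Amer. Math. Soc. 74 (1968), 64--74.

\bibitem{walsh} T. R. S. Walsh and A. B. Lehman, Counting rooted maps by genus I, J. Combin. Theory Ser. B 13 (1972), 192--218.

\bibitem{zag} D. Zagier, On the distribution of the number of cycles of elements in symmetric groups, Nieuw Arch. Wisk. (4) 13 (1995), 489--495.

\end{thebibliography}

\end{document}
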